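\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Concentration in Lotka-Volterra equations with space and trait:\\ convergence up to Gevrey index 2 and its failure beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population that migrates, mutates and competes locally in space. When migration and mutation steps are small and of the same order, it is expected to concentrate on one trait at each position. The formal limit is a Hamilton-Jacobi equation with one constraint at every point of space. We prove that this limit holds, locally in time and in all dimensions, for data of Gevrey class 2 with a log-concave initial trait distribution.

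The index 2 is optimal. For every $s>2$ we construct data of Gevrey class $s$ for which the constrained equation has two smooth solutions, concave in the trait, and both are limits of the population model. The cause is a short wave instability. It is already present, with growth rate $\e^{-1/3}$, for the Gaussian cline that follows a moving linear optimum.
\end{abstract}

\noindent{\bf AMS Class. No:} 35B25, 35K57, 35F21, 35A02, 92D15

\section{Introduction}

Barles, Mirrahimi and Perthame \cite{BMP}, after \cite{DJMP,PB}, described the small mutation limit of a well-mixed population by a Hamilton-Jacobi equation with a constraint. We ask whether this description remains valid when the population lives in a continuous space. Let $n_\e(t,x,\theta)$ be the density of individuals with position $x\in\R^d$ and trait $\theta\in\R^m$. The model is
\begin{equation}\label{eq.n}
\p_t n_\e-\e\Delta_x n_\e-\e\Delta_\theta n_\e=\frac{n_\e}{\e}\,R\big(t,x,\theta,\rho_\e(t,x)\big),\qquad n_\e(t=0)=e^{u^0_\e/\e},
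\end{equation}
\begin{equation}\label{eq.rho}
\rho_\e(t,x)=\int_{\R^m} n_\e(t,x,\theta)\,d\theta,\qquad R(t,x,\theta,\rho)=r(t,x,\theta)-\psi(t,x,\theta)\,\rho .
\end{equation}
Here $r$ is the growth rate at low density and $\psi>0$ is the sensitivity to competition. Equations of this type come from individual based processes \cite{CM}, and they are standard models for adaptation along an environmental gradient or to a shifting climate \cite{ACR,ABR}.

We write $z=(x,\theta)$. The symbols $\nabla$, $\Delta$, $D^k$ without subscript refer to $z$. Formally, $u_\e=\e\ln n_\e$ converges to a solution of
\begin{equation}\label{HJ}
\begin{cases}
\p_t u=|\nabla_x u|^2+|\nabla_\theta u|^2+R(t,x,\theta,\rho(t,x)),\\
\max_{\theta}u(t,x,\theta)=0\quad\text{for all }(t,x),\\
u(t=0)=u^0 .
\end{cases}
\end{equation}
The multiplier is now a function of $t$ and $x$, and the characteristics connect the constraints at different positions. We determine the regularity of the data for which this limit is correct.

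Let $\|\cdot\|$ be the supremum norm in $z$, and $\|D^kf\|=\sup_{|\xi|\le1}\|(\xi\cdot\nabla)^kf\|$. For $s\ge1$ we write $f\in\G^s_l$ if, for some constant $M$,
$$\|D^kf\|\le M^{k+1}k!^s\qquad\text{for all }k\ge l .$$
If $f$ depends on $t$ or $\e$, the constant $M$ must not. The case $s=1$ is analytic regularity. For $s>1$ the class contains functions with compact support.

We assume that initially one trait $Z^0(x)$ dominates at each position: for some $c_0>0$,
\begin{equation}\label{as.1}
u^0\in\G^s_2,\qquad D^2_\theta u^0\le -c_0I,\qquad \max_\theta u^0(x,\theta)=u^0(x,Z^0(x))=0 .
\end{equation}
Then $\dd(z)=|\theta-Z^0(x)|$ is a Lipschitz function. The coefficients are smooth on $[0,T_0]\times\R^{d+m}$ and satisfy
\begin{equation}\label{as.2}
\begin{gathered}
r\in\G^s_2,\qquad \psi\in\G^s_0,\qquad \psi\ge c_0,\qquad r\le C(1+\dd),\\
r,\ \nabla r,\ \p_tr,\ \p_t\psi\ \text{ are bounded on every set where $\dd$ is bounded},
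\end{gathered}
\end{equation}
\begin{equation}\label{as.3}
\rho^0(x):=\frac r\psi(0,x,Z^0(x))\ge c_0 .
\end{equation}
No concavity of $R$ is required. Finally, with $\rho^0_\e=\rho_\e(t=0)$, we assume
\begin{equation}\label{as.4}
u^0_\e\in\G^s_2,\qquad \rho^0_\e\in\G^s_0,\qquad
\omega_\e:=\sqrt\e+\|u^0_\e-u^0\|^{1/2}+\|\rho^0_\e-\rho^0\|\underset{\e\to0}{\longrightarrow}0 .
\end{equation}
For instance (see Section \ref{sec.av}), this holds with $\omega_\e=O(|\e\ln\e|^{1/2})$ for
\begin{equation}\label{data}
n^0_\e=\rho^0\,e^{u^0/\e}\Big/\int e^{u^0/\e}d\theta .
\end{equation}

A \emph{$\G^s$ solution} of \eqref{HJ} on $[0,T]$ is a classical solution such that $u\in\G^s_2$, $\rho\in\G^s_0$, $\inf\rho>0$, $u$ is uniformly strictly concave in $\theta$, and the maximum point $Z(t,x)$ of $u(t,x,\cdot)$ stays at bounded distance from $Z^0(x)$. We prove three theorems.

\begin{theorem}[Convergence]\label{th.1}
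Assume \eqref{as.1}--\eqref{as.4} with $1\le s\le2$.

(i) There is $T\in(0,T_0]$ such that \eqref{HJ} has a unique $\G^2$ solution $(u,\rho)$ on $[0,T]$. For some $C,\gamma>0$ and all small $\e$,
$$\|u_\e(t)-u(t)\|+\|\rho_\e(t)-\rho(t)\|\le C\omega_\e^\gamma,\qquad 0\le t\le T .$$
For every $(t,x)$, the measure $n_\e(t,x,\cdot)$ converges weakly to $\rho(t,x)\,\delta(\theta-Z(t,x))$. At $\theta=Z(t,x)$ we have
\begin{equation}\label{canon}
R(t,x,Z,\rho)=0,\qquad \p_tZ=(-D^2_\theta u)^{-1}\nabla_\theta R .
\end{equation}

(ii) If $s<2$, these conclusions hold for every $T\le T_0$ such that \eqref{HJ} has a $\G^s$ solution on $[0,T]$.
\end{theorem}

\begin{theorem}[Failure of uniqueness and of convergence]\label{th.2}
Let $s>2$, $d=2$, $m=3$ and $u^0=-\frac12|\theta-(x_1,x_2,0)|^2$. There exist $T_0>0$ and $r,\psi$ satisfying \eqref{as.2}--\eqref{as.3} with the following properties.

(i) Problem \eqref{HJ} has two $\G^s$ solutions on $[0,T_0]$, which are $C^\infty$ in all variables. Their densities $\rho$ coincide on no interval $[0,T]$, $T>0$.

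(ii) Each of them is the uniform limit of $(u_\e,\rho_\e)$ for a family of initial data satisfying \eqref{as.4}. Consequently there is a family satisfying \eqref{as.4} for which neither $u_\e$ nor $\rho_\e$ converges on any interval $[0,T]$, $T>0$.
\end{theorem}

The coefficients in Theorem \ref{th.2} are built for the purpose, but the instability behind it occurs in the simplest model of a moving optimum. Take $d=m=1$, $c>0$, $r_0>c^2/8$ and
\begin{equation}\label{moving}
R=r_0-\tfrac12(\theta-x-ct)^2-\rho .
\end{equation}
Then \eqref{eq.n}--\eqref{eq.rho} has the traveling Gaussian cline
\begin{equation}\label{cline}
\bar n_\e=\frac{\bar\rho_\e}{\sqrt{4\pi\e}}\,e^{-y^2/4\e},\qquad y=\theta-x-ct+\frac c2,\qquad \bar\rho_\e=r_0-\frac{c^2}8-\e .
\end{equation}

\begin{theorem}[Instability of the moving cline]\label{th.3}
There are $\kappa,c_*>0$ such that, for all small $\e$, the linearization of \eqref{eq.n}--\eqref{eq.rho}, \eqref{moving} at $\bar n_\e$ has a solution $e^{\lambda t+ikx}\phi(y)\,\bar n_\e$, with $\phi\not\equiv0$ bounded and
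$$k=\kappa\,\e^{-2/3},\qquad \Re\lambda\ge c_*\,\e^{-1/3}.$$
\end{theorem}

Without space, convergence to the constrained equation is proved in \cite{PB,BMP}, and in \cite{CJ} for several resources. Concentration on one Dirac mass and the canonical equation \eqref{canon} are obtained under concavity assumptions in \cite{LMP}, and uniqueness for one resource is proved in \cite{MR,CL}. These results need only a few derivatives of the data.

With space, the results we know concern other regimes. Mirrahimi \cite{Mi} considers finitely many patches. In the works of Mirrahimi and Perthame \cite{MP} and of Jabin and Schram \cite{JS}, which are the closest to Theorem \ref{th.1}, there is a constraint at each position but the individuals do not move. In \cite{PS,LLP} migration is fast, so that $u$ does not depend on $x$. Bouin and Mirrahimi \cite{BM} take fast mutations, so that $u$ does not depend on $\theta$; they single out the lack of estimates in $x$ as a main difficulty. Migration and mutation have the same order in the work of Calvez, Henderson, Mirrahimi and Turanova on the cane toads equation \cite{CHMT}. There the analogue of \eqref{HJ} remains formal, again for want of regularity of $\rho$. To our knowledge, Theorem \ref{th.1} is the first derivation of \eqref{HJ}. Theorem \ref{th.2} shows that no convergence theorem under assumptions like those of \cite{BMP} can hold for \eqref{eq.n}--\eqref{eq.rho}. We refer to \cite{PBM,ABR} for clines in a moving environment. Clines are known to break into clusters for suitable competition kernels \cite{LDD}. In Theorem \ref{th.3} competition is local in space and independent of the trait.

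Here is the heuristic reason for the index 2. A perturbation $q$ of $\rho$ preserves the constraint if the integral of $\psi q$ vanishes along each characteristic that ends at a maximum point. Such a characteristic ends with zero velocity, so at a time $\tau$ earlier its position was about $x+a\tau^2$. For $q=e^{\lambda t+ikx}$ this gives
$$\int_0^\infty e^{-\lambda\tau+ika\tau^2}d\tau=0,$$
and this equation has roots with $\Re\lambda$ of order $\sqrt{|ka|}$. The same growth rate, and the same Gevrey index, occur for the Prandtl equation \cite{GVD,DGV}. Our counterexample passes a perturbation from each frequency to a lower one, an idea that goes back to the examples of Pli\'s and Cohen for linear Cauchy problems (see \cite{Ho}). The use of the weight $\psi$ as a control is in the spirit of Boman's example for weighted Radon transforms \cite{Bo}.

We do not treat invasion fronts, where $\rho$ vanishes, nor the loss of concavity in $\theta$. The coefficients in Theorem \ref{th.2} depend on time, and we do not know whether uniqueness can fail for smooth autonomous ones.

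Section \ref{sec.pre} collects existence results and first estimates. Section \ref{sec.reg} contains the Gevrey bounds, uniform in $\e$, from which Theorem \ref{th.1} is deduced in Section \ref{sec.asymp}. Theorem \ref{th.3} is proved in Section \ref{sec.inst} and Theorem \ref{th.2} in Section \ref{sec.ce}. Two technical proofs are left to the appendices.

\section{Preliminary results}\label{sec.pre}

In Sections \ref{sec.pre}--\ref{sec.asymp} we assume \eqref{as.1}--\eqref{as.4}, and $\e$ is small. We put $F(t,z)=R(t,z,\rho_\e(t,x))$, so that
\begin{equation}\label{eq.u}
\p_tu_\e=\e\Delta u_\e+|\nabla u_\e|^2+F .
\end{equation}
The following result, in which all bounds may depend on $\e$, is proved in Appendix \ref{ap.A}.

\begin{theorem}\label{th.ex}
Equations \eqref{eq.n}--\eqref{eq.rho} have a unique positive classical solution on $[0,T_0]$ with $e^{\dd}n_\e$ bounded. The functions $D^k\rho_\e$ and $\p_tD^k\rho_\e$ are bounded for all $k\ge 0$. If $D^ku_\e(t_0)$ is bounded for each $k\ge2$, this remains true on $[t_0,t_0+h]\cap[0,T_0]$, where $h>0$ depends only on $\e$, the data and a bound for $\|D^2u_\e(t_0)\|$.
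\end{theorem}

As long as $D^2u_\e$ is bounded, the drift of the operator
$$\cL=\p_t-\e\Delta-2\nabla u_\e\cdot\nabla$$
grows at most linearly, so the maximum principle applies to bounded functions. We also use the Landau-Kolmogorov inequalities
\begin{equation}\label{interp}
\|D^jf\|\le C_j\|f\|^{1/2}\|D^{2j}f\|^{1/2},\qquad \|\nabla f\|\le2\|f\|^{1-1/k}\|D^kf\|^{1/k}.
\end{equation}
Choosing for $k$ the integer part of $-\ln\|f\|$ gives
\begin{equation}\label{log2}
\|\nabla f\|\le C\|f\|\ln^2\|f\|\qquad\text{if } f\in\G^2_2\text{ and }\|f\|\le e^{-2}.
\end{equation}

Our estimates are made under the following condition. We say that $\mathrm B(M,N,T)$ holds if, for $0\le t\le T$,
\begin{gather*}
\|D^ku_\e\|\le M^{k+1}k!^s\quad(2\le k\le N+1),\qquad \|D^k\rho_\e\|\le M^{k+1}k!^s\quad(0\le k\le N),\\
D^2_\theta u_\e\le-M^{-1}I,\qquad \rho_\e\ge M^{-1},\qquad |Z_\e-Z^0|\le M,
\end{gather*}
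where $Z_\e(t,x)$ is the maximum point of $u_\e(t,x,\cdot)$. We always take $M,N\ge2$. By Theorem \ref{th.ex}, all the derivatives $D^ku_\e$, $k\ge2$, are then bounded on $[0,T]$. Averages over the trait are denoted by $\av f=\rho_\e^{-1}\int f\,n_\e\,d\theta$. Integration of \eqref{eq.n} gives
\begin{equation}\label{eq.mass}
\e\p_t\rho_\e-\e^2\Delta_x\rho_\e=\rho_\e\av F=\rho_\e\av r-\rho_\e^2\av\psi .
\end{equation}

\begin{lemma}\label{lem.basic}
Under $\mathrm B(M,2,T)$ we have on $[0,T]$, with $C$ depending only on $M$ and the data,
\begin{gather*}
\av{|\theta-Z_\e|^2}\le C\e,\qquad \av{|\theta-Z_\e|^4}\le C\e^2,\qquad |\p_tZ_\e|\le C,\\
|Z_\e(0,x)-Z^0(x)|+\Big|\rho_\e-\frac r\psi(t,x,Z_\e)\Big|+|\av F|\le C\omega_\e .
\end{gather*}
\end{lemma}

\begin{proof}
By concavity and an integration by parts, for $l=0,2$,
$$M^{-1}\av{|\theta-Z_\e|^{l+2}}\le-\av{|\theta-Z_\e|^l(\theta-Z_\e)\cdot\nabla_\theta u_\e}=(m+l)\,\e\,\av{|\theta-Z_\e|^l}.$$
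This gives the moment bounds. Since $\av{\nabla_xu_\e}=\e\nabla_x\rho_\e/\rho_\e$, it follows that $\nabla_xu_\e=O(\sqrt\e)$ at $\theta=Z_\e$. Differentiating $\nabla_\theta u_\e(t,x,Z_\e)=0$ we find
\begin{equation}\label{dtZ}
\p_tZ_\e=(-D^2_\theta u_\e)^{-1}\big(\e\Delta\nabla_\theta u_\e+2(\nabla_xu_\e\cdot\nabla_x)\nabla_\theta u_\e+\nabla_\theta F\big),
\end{equation}
which is bounded. At $t=0$ we have $|Z_\e-Z^0|\le C\|\nabla(u^0_\e-u^0)\|\le C\omega_\e$ by \eqref{interp}.

Let $\hat\rho=(r/\psi)(t,x,Z_\e)$. Then $\p_t\hat\rho$ is bounded and $|\rho_\e-\hat\rho|\le C\omega_\e$ at $t=0$. By \eqref{eq.mass} and the moment bounds,
$$\e\p_t(\rho_\e-\hat\rho)=-\rho_\e\,\psi(t,x,Z_\e)(\rho_\e-\hat\rho)+O(\sqrt\e).$$
Hence $|\rho_\e-\hat\rho|\le C\omega_\e$ on $[0,T]$, and the bound on $\av F$ follows.
\end{proof}

We shall use the following continuation property at fixed $\e$:
\begin{equation}\label{cont}
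\text{if $t_0<T_0$, then }\mathrm B(2M/3,N,t_0)\text{ implies }\mathrm B(M,N,t_0+h)\text{ for some }h>0 .
\end{equation}
Indeed, by Theorem \ref{th.ex} and the maximum principle for the derivatives of \eqref{eq.u}, the norms $\|D^ku_\e\|$ and the upper bound of $D^2_\theta u_\e$ increase by at most $C_\e(t-t_0)$. The derivatives of $\rho_\e$ are Lipschitz in time, and \eqref{dtZ} gives $|\p_tZ_\e|\le C(1+|Z_\e-Z^0|)$.

\section{Regularity results for equations \eqref{eq.n}--\eqref{eq.rho}}\label{sec.reg}

We show that finitely many derivatives control all the others, uniformly in $\e$.

\begin{theorem}\label{th.reg}
Let $s\le2$ and let $M$ be given. There exist $N$, $M'$, $\e_0>0$ and $T_1\in(0,T_0]$ such that, if $\e\le\e_0$, $T\le T_1$ and $\mathrm B(M,N,T)$ holds, then
$$\|D^ku_\e\|+\|D^k\rho_\e\|\le M'^{\,k+1}k!^2\qquad\text{on $[0,T]$, for all }k\ge2 .$$
If $s<2$ one can take $T_1=T_0$.
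\end{theorem}

The density $\rho_\e$ is only as regular as $\nabla_\theta u_\e$, so \eqref{eq.u} loses one derivative. But $\rho_\e$ does not depend on $\theta$, so no further derivative of $\rho_\e$ appears in the equation for $\nabla_\theta u_\e$. The loss is thus one derivative for two integrations in time. We first choose the norms, then we estimate averages over the trait, then $\rho_\e$, and last $u_\e$. In this section we drop the index $\e$ and put $v=\nabla_\theta u$.

\subsection{Norms}

Under $\mathrm B(M,2,T)$ we have $\|D^2u\|\le4M^3$. Let $L=8M^4$. We use complex directions $\xi=(\xi_x,\xi_\theta)\in\mathbb C^d\times\mathbb C^m$ with $|\xi_x|\le1$ and $|\xi_\theta|\le L$, and we set
$$\p=\xi\cdot\nabla,\qquad |f|_k=\sup_\xi\|\p^kf\| .$$
Then $\|D^kf\|\le|f|_k\le (CL)^k\|D^kf\|$. For a unit vector $\xi'$, Cauchy's estimate for $\tau\mapsto((\xi+\tau\xi')\cdot\nabla)^{k+1}f$ on the circle $|\tau|=1/(k+1)$ gives
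\begin{equation}\label{grad}
|\nabla f|_k\le C|f|_{k+1},
\end{equation}
with $C$ independent of $k$. Our weights have the form $w_k=\Lambda^kk!^2$. Since $\sum_{0<j<k}\binom kj^{-1}=O(1/k)$, Leibniz' rule shows that
\begin{equation}\label{prod}
\p^k(fg)=f\,\p^kg+g\,\p^kf+O(B^2w_k/k)\qquad\text{if }|f|_j,\,|g|_j\le Bw_j\text{ for }0<j<k .
\end{equation}

\subsection{Regularity of averages over the trait}\label{sec.av}

Direct differentiation of $\av f$ produces negative powers of $\e$. We avoid them by representing the trait distribution with a Langevin equation, a device related to the Helffer-Sj\"ostrand formula \cite{HS}. The time $t$ is fixed here. For $k\ge2$ define recursively
\begin{equation}\label{Sk}
S_k[f]=k!\sum_{l=2}^k\frac{|f|_l}{l!}\sum_{p=0}^l\ \sum_{\substack{i_1+\dots+i_p=k-l\\ i_\nu\ge1}}\ \prod_{\nu=1}^p\frac{\Theta_{i_\nu+1}}{(i_\nu+1)!},\qquad \Theta_k=M\,S_k[v].
\end{equation}
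The term $l=k$ equals $|f|_k$, and only $\Theta_2,\dots,\Theta_{k-1}$ appear in $S_k$.

\begin{lemma}\label{lem.av}
Suppose that $D^2_\theta u\le-M^{-1}I$, $\|D^2u\|\le4M^3$, that $u$ and $f$ have bounded derivatives of every order $k\ge2$, and that $\av{|\nabla f|}\le C_f$. Then $|\av f|_1\le LC_f$ and
$$|\av f|_k\le S_k[f]+C_f\,\Theta_k\qquad (k\ge2).$$
\end{lemma}

\begin{proof}
Solve
$$d\vartheta_\tau(x)=v(x,\vartheta_\tau(x))\,d\tau+\sqrt{2\e}\,d\mathsf B_\tau,\qquad\vartheta_0(x)=0,$$
with the same Brownian motion $\mathsf B$ for all $x$. The invariant law is proportional to $e^{u(x,\theta)/\e}d\theta$, and two solutions with the same noise approach each other at rate $1/M$. Hence, as $\tau\to\infty$, $\E f(x,\vartheta_\tau)\to\av f$ and $\E|\nabla f(x,\vartheta_\tau)|\to\av{|\nabla f|}$, locally uniformly in $x$.

The derivatives of $\vartheta$ in $x$ solve ordinary differential equations without noise term. The first one gives $|\p\vartheta|\le M\|D^2u\|\le L/2$, and the bound on $|\av f|_1$ follows. For $k\ge2$ put
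$$\mathcal R_k[f]=\p^k[f(x,\vartheta)]-D_\theta f\,\p^k\vartheta,\qquad\text{so that}\qquad \frac{d}{d\tau}\p^k\vartheta=D^2_\theta u\,\p^k\vartheta+\mathcal R_k[v].$$
We claim that $|\mathcal R_k[f]|\le S_k[f]$ if $|\p^j\vartheta|\le\Theta_j$ for $2\le j<k$. Applied to $v$, the claim gives $|\p^k\vartheta|\le\Theta_k$ by induction. Applied to $f$, it gives the lemma, after taking expectations and letting $\tau\to\infty$.

Let $f_l$ be the homogeneous Taylor polynomial of degree $l$ of $f$ at $(x,\vartheta)$. By the chain rule, $\mathcal R_k[f]/k!$ is the coefficient of $X^k$ in the formal series
$$\sum_{l\ge2}X^lf_l\big(\xi_x,\p\vartheta+\mu(X)\big),\qquad \mu(X)=\sum_{i\ge1}\frac{\p^{i+1}\vartheta}{(i+1)!}X^i .$$
The polynomial $\mu\mapsto f_l(\xi_x,\p\vartheta+\mu)$ has degree at most $l$ and is bounded by $|f|_l/l!$ on the complex ball $|\mu|\le L/2$. By Cauchy's estimate and polarization, its part of degree $p$ comes from a $p$-linear form of norm at most $(2e/L)^p|f|_l/l!\le|f|_l/l!$. This proves the claim.
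\end{proof}

The sums \eqref{Sk} are estimated in Appendix \ref{ap.B}, with the following result.

\begin{lemma}\label{lem.comb}
(a) Let $s\ge1$. If $|v|_l,\,|f|_l\le A^ll!^s$ for $2\le l\le N$, then $\Theta_k+S_k[f]\le A'^{\,k}k!^s$ for $2\le k\le N$, where $A'$ depends only on $A$ and $M$.

(b) If $\Lambda\le\Lambda_1$ and $|f|_l,\,\Theta_l\le Bw_l$ for $2\le l<k$, then $S_k[f]\le|f|_k+\eta_kw_k$, where the sequence $\eta_k$ tends to $0$ and depends only on $B$ and $\Lambda_1$.
\end{lemma}

The gradient of $\e\ln\int e^{u^0/\e}d\theta$ is the average of $\nabla_xu^0$. Lemmas \ref{lem.av} and \ref{lem.comb}(a) therefore show that the data \eqref{data} satisfy \eqref{as.4}, for every $s\ge1$.

\subsection{Bounds on $\rho_\e$}

We begin the proof of Theorem \ref{th.reg}. For $k\ge2$ define
$$y_k^2=k^2|\p^ku|^2+|\p^kv|^2,\qquad Y_k(t)=\sup_{z,\xi}y_k .$$
By $\mathrm B(M,N,T)$, the assumptions and Lemmas \ref{lem.basic}, \ref{lem.av}, \ref{lem.comb}(a), there is $A$, \emph{independent of $N$} and $\e$, such that $A^kk!^s$ bounds
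\begin{itemize}
\item $Y_k$ and $\Theta_k$ for $2\le k\le N$, and $|\rho|_k$, $|\av r|_k$, $|\av\psi|_k$ for $1\le k\le N$;
\item $Y_k(0)$, $|\rho^0_\e|_k$, $|r|_k$, $|\nabla r|_k$ for all $k\ge2$, and $|\psi|_k$, $|\nabla\psi|_k$ for all $k\ge1$.
\end{itemize}
We take $w_k(t)=\Lambda(t)^kk!^2$ with $\Lambda(t)=\Lambda_0e^{Kt}$, where
$$
\begin{array}{llll}
\Lambda_1=4A,& \Lambda_0=2A,& T_1=\min(T_0,K^{-1}\ln2)&\text{ if }s=2,\\[2pt]
\Lambda_1=1,& \Lambda_0=e^{-KT_0},& T_1=T_0&\text{ if }s<2 .
\end{array}
$$
In both cases $\Lambda\le\Lambda_1$ on $[0,T_1]$, and there is $B_0\ge 1$, independent of $N$, such that
\begin{equation}\label{low}
A^kk!^s\le B_0\,2^{-k}w_k(0)\qquad\text{for all }k .
\end{equation}
The constants are chosen in the following order. Until the end of this section, $C$ depends only on $M$ and the data. The number $K$ will depend only on $C$ and $\Lambda_1$. The symbol $o(1)$ denotes a sequence that tends to $0$ as $k\to\infty$; it may depend on $K$, but not on $N$, $\e$ or $t$. Last, $N$ is taken so large that all these sequences are smaller than $1/2$ for $k>N$.

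Fix an integer $k_*>\max(N,\e^{-1/3})$. By \eqref{low}, $Y_k(0)\le w_k(0)/2$ for $k>N$. Let $t_*\le T$ be the largest time such that
\begin{equation}\label{boot}
Y_k\le w_k\quad\text{on }[0,t_*],\qquad N<k\le k_* .
\end{equation}
We claim that on $[0,t_*]$
\begin{equation}\label{rhok}
\Theta_k+|\av r|_k+|\av\psi|_k+|\rho|_k\le Cw_k,\qquad N<k\le k_* .
\end{equation}
Suppose this known below the order $k$. With \eqref{low}, all the quantities of order $j<k$ are bounded by $Bw_j$, where $B=\max(B_0,C)$. Lemma \ref{lem.comb}(b) gives $\Theta_k\le M(1+o(1))w_k$ and $S_k[r]+S_k[\psi]=o(1)w_k$. Lemma \ref{lem.av} then bounds $|\av r|_k$ and $|\av\psi|_k$. By \eqref{eq.mass} and \eqref{prod},
$$\big(\e\p_t-\e^2\Delta_x+\rho\av\psi-\av F\big)\p^k\rho=\rho\,\p^k\av r-\rho^2\p^k\av\psi+o(1)w_k .$$
By Lemma \ref{lem.basic}, $\rho\av\psi-\av F\ge c_0/2M$ for small $\e$. Since $w_k$ increases in time, the maximum principle bounds $|\rho|_k$ by a multiple of $w_k$. The constant $B$ enters only through the terms $o(1)$, so \eqref{rhok} is proved. Using \eqref{prod} again we get
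\begin{equation}\label{Fk}
|F|_k+|\nabla_\theta F|_k\le Cw_k,\qquad N<k\le k_* .
\end{equation}

\subsection{Bounds on $u_\e$}

Let $N<k\le k_*$ and $t\le t_*$. Differentiating \eqref{eq.u} we obtain
\begin{align*}
\cL\,\p^ku&=\sum_{j=1}^{k-1}\binom kj\p^j\nabla u\cdot\p^{k-j}\nabla u+\p^kF,\\
\cL\,\p^kv&=2\sum_{j=1}^{k}\binom kj(\p^j\nabla u\cdot\nabla)\,\p^{k-j}v+\p^k\nabla_\theta F .
\end{align*}
By \eqref{grad}, the terms $j=1$ and $j=k-1$ are at most $CY_k$ in the first sum and $CkY_k$ in the second. For $2\le j\le k-2$ we use
$$|\nabla u|_j\le CB_0\Lambda^{j+1}j!\,(j+1)!,\qquad |\nabla v|_j\le CB_0\Lambda^{j+1}(j+1)!^2,\qquad\sum_{j=2}^{k-2}\frac{(j+1)!\,(k-j+1)!}{k!}\le\frac Ck .$$
These terms therefore contribute $o(1)w_k$ to the first sum and $o(1)kw_k$ to the second. The term $j=k$ is at most $C|\nabla\p^ku|$ at each point. With \eqref{boot} and \eqref{Fk} we arrive at
$$\cL\,y_k^2\le Ckw_k^2+Cw_k|\nabla\p^ku|-2\e k^2|\nabla\p^ku|^2 .$$
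If $k<k_*$, then $|\nabla\p^ku|\le Cw_{k+1}/(k+1)\le C\Lambda_1kw_k$. If $k=k_*$, the last two terms add up to at most $Cw_k^2/(\e k^2)\le Ckw_k^2$, because $\e k_*^3\ge1$. In both cases $\cL y_k^2\le C(1+\Lambda_1)kw_k^2$. Since $(w_k^2)'=2Kk\,w_k^2$, the maximum principle gives
$$Y_k(t)^2\le\frac14w_k(0)^2+\frac{C(1+\Lambda_1)}{2K}\,w_k(t)^2\le\frac12w_k(t)^2\qquad\text{for }K=2C(1+\Lambda_1).$$
At fixed $\e$ we have $Y_k(t)^2\le Y_k(t_*)^2+C_{\e,k}(t-t_*)$ for $t_*\le t\le T$. Hence $t_*=T$. As $k_*$ is arbitrarily large, \eqref{boot} and \eqref{rhok} prove Theorem \ref{th.reg}. \qed

\section{Asymptotic behavior of $u_\e$ and $\rho_\e$}\label{sec.asymp}

\begin{proof}[Proof of Theorem \ref{th.1}]
\textbf{Step 1 (Uniform bounds).} By \eqref{as.1}, \eqref{as.4} and \eqref{interp}, we can choose $M$ such that $\mathrm B(M/2,N,0)$ holds for all $N$ and all small $\e$. Take $N$ and $T_1$ from Theorem \ref{th.reg}, and let $T_\e\le T_1$ be the largest time such that $\mathrm B(M,N,T_\e)$ holds.

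On $[0,T_\e]$ the functions $\cL D^ku_\e$, $2\le k\le N+1$, are bounded uniformly in $\e$. So $\|D^ku_\e\|$ and the upper bound of $D^2_\theta u_\e$ increase by at most $Ct$. Lemma \ref{lem.basic} gives $|Z_\e-Z^0|+|\rho_\e-\rho^0_\e|\le C(t+\omega_\e)$. By Theorem \ref{th.reg} and \eqref{interp}, $\|D^k(\rho_\e-\rho^0_\e)\|\le C(t+\omega_\e)^{1/2}$ for $k\le N$. Hence there is $T\in(0,T_1]$, independent of $\e$, such that $\mathrm B(2M/3,N,\min(T,T_\e))$ holds for small $\e$. By \eqref{cont}, $T_\e\ge T$.

\medskip
\textbf{Step 2 (Stability).} Consider two pairs $(u_1,\rho_1)$ and $(u_2,\rho_2)$ on $[0,T]$. Each is either a $\G^2$ solution of \eqref{HJ}, or a pair $(u_\e,\rho_\e)$ that satisfies $\mathrm B(M,N,T)$ and the conclusion of Theorem \ref{th.reg}. Let $\omega>0$ be a small number, at least as large as the $\omega_\e$ involved. We prove that
\begin{equation}\label{stab}
\|u_1-u_2\|+\|Z_1-Z_2\|+\|\rho_1-\rho_2\|\le C\omega^\gamma .
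\end{equation}
A solution of \eqref{HJ} attains its global maximum at every point $(t,x,Z(t,x))$. So $\p_tu$ and $\nabla u$ vanish there, and $R(t,x,Z,\rho)=0$. Put $w=u_1-u_2$. By this identity or Lemma \ref{lem.basic}, and by concavity,
\begin{equation}\label{rhoZ}
\|\rho_1-\rho_2\|\le C\|Z_1-Z_2\|+C\omega\le C\|\nabla_\theta w\|+C\omega .
\end{equation}
Moreover
$$\p_tw-\nabla(u_1+u_2)\cdot\nabla w=-\psi(\rho_1-\rho_2)+O(\omega),$$
where the gradient of the last term is also $O(\omega)$. We integrate this equation and its derivative in $\theta$ along characteristics. This shows that $w$ is bounded and that
$$\|w(t)\|\le a(t):=C_1\omega+C\int_0^t\|\nabla_\theta w\|,\qquad \|\nabla_\theta w(t)\|\le g(t):=C_1\omega+C\int_0^t\|\nabla w\| .$$
By \eqref{log2}, $a'\le Cg$ and $g'\le Ca\ln^2a$ as long as $a\le e^{-2}$. Let $\ell(t)=e^{-Kt}|\ln(2C_1\omega)|$, which exceeds $2$ on $[0,T]$ for small $\omega$. The functions $\bar a=e^{-\ell}$ and $\bar g=\ell e^{-\ell}$ satisfy $\bar a'=K\bar g$ and $\bar g'\ge\frac K2\bar a\ln^2\bar a$. For $K>2C$, comparison gives $a\le\bar a$ and $g\le\bar g$. With \eqref{rhoZ} this is \eqref{stab}, for $\gamma=\frac12e^{-KT}$.

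\medskip
\textbf{Step 3 (Limit equation).} By Steps 1 and 2, $(u_\e,\rho_\e,Z_\e)$ converges uniformly on $[0,T]$, at the stated rate, to some $(u,\rho,Z)$. By \eqref{interp} all derivatives in $z$ converge too, so $u$ is a classical solution of the first equation in \eqref{HJ}. The two-sided bounds on $\rho_\e$ and $D^2_\theta u_\e$ give $\max_\theta u_\e=O(\e|\ln\e|)$. Thus $(u,\rho)$ is a $\G^2$ solution. It is unique, by \eqref{stab} with $\omega\to0$.

\medskip
\textbf{Step 4 (Concentration).} The convergence of $n_\e$ follows from $\av{|\theta-Z_\e|^2}\le C\e$. The first identity in \eqref{canon} was proved in Step 2, and the second is the limit of \eqref{dtZ}. This proves (i).

\medskip
\textbf{Step 5 (The case $s<2$).} Let $(u,\rho)$ be a $\G^s$ solution on $[0,T]$. Choose $M$ so that it satisfies the inequalities of $\mathrm B(M/2,N,T)$ for all $N$, and so that the data satisfy $\mathrm B(M/2,N,0)$. Take $N$ from Theorem \ref{th.reg}, where now $T_1=T_0$. Let $T_\e\le T$ be the largest time such that $\mathrm B(M,N,T_\e)$ holds. On $[0,T_\e]$ we compare $(u_\e,\rho_\e)$ with $(u,\rho)$ by \eqref{stab} and \eqref{interp}. This gives $\mathrm B(2M/3,N,T_\e)$ for small $\e$, so $T_\e=T$ by \eqref{cont}. Steps 2--4 then apply on $[0,T]$.
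\end{proof}

\section{Growth of small perturbations}\label{sec.inst}

\subsection{The dispersion relation}

\begin{lemma}\label{lem.zero}
The function $\cD(\mu)=\int_0^\infty e^{-\mu\tau+i\tau^2}d\tau$ has a zero $\mu_0$ with $\Re\mu_0>0$.
\end{lemma}

\begin{proof}
This is a classical property of the complementary error function; we include a proof. Rotating the contour gives $\cD(\mu)=e^{i\pi/4}\int_0^\infty\exp(-\mu e^{i\pi/4}\tau-\tau^2)\,d\tau$, which is entire. From this formula,
$$\cD(\mu)+\cD(-\mu)=\sqrt\pi\,e^{i\pi/4}e^{i\mu^2/4},\qquad \mu\,\cD(-\mu)\to-1\quad\text{as }|\mu|\to\infty,\ \arg\mu\to\pi/2 .$$
Let $\mu_j(h)=i\big(8\pi j-2i\ln(8\pi j)-h\big)^{1/2}$. As the integer $j$ tends to infinity, locally uniformly in $h\in\mathbb C$,
$$\mu_j(h)\,\cD(\mu_j(h))\longrightarrow1+i\sqrt\pi\,e^{i\pi/4}e^{ih/4}.$$
The limit has zeros. By Hurwitz's theorem $\cD(\mu_j(h_j))=0$ for large $j$ and a bounded sequence $h_j$. For large $j$ we have $\Re\mu_j(h_j)>0$.
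\end{proof}

\subsection{Instability of the moving cline}

\begin{proof}[Proof of Theorem \ref{th.3}]
For a perturbation $f\,\bar n_\e$, the linearized equation is
$$\p_tf-\e\Delta f-y\,(\p_xf-\p_\theta f)=-q/\e,\qquad q=\bar\rho_\e\av f .$$
Take $q=e^{\lambda t+ikx}$ with $\Re\lambda>0$. The first equation is solved by $f=q\,\phi(y)$, where
$$\phi(y)=-\frac1\e\int_0^\infty e^{-\lambda\tau}\,\E\,e^{ikX_\tau}\,d\tau,$$
$$dX=Y\,d\tau+\sqrt{2\e}\,d\mathsf B^1,\qquad dY=(c-2Y)\,d\tau+\sqrt{2\e}\,(d\mathsf B^2-d\mathsf B^1),\qquad (X_0,Y_0)=(0,y).$$
The function $\phi$ is bounded, and it remains to solve $\bar\rho_\e\av\phi=1$. To compute $\av\phi$ we take $Y_0$ Gaussian with mean $0$ and variance $2\e$. Then $X_\tau$ is Gaussian with mean $m_1(\tau)$ and variance $\e\,m_2(\tau)$, where $m_1$ and $m_2$ do not depend on $\e$ and
$$m_1(\tau)=\frac c2\Big(\tau-\frac{1-e^{-2\tau}}2\Big)=\frac c2\tau^2+O(\tau^3),\qquad m_2(\tau)=2\tau+O(\tau^2).$$
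With $k=\kappa\e^{-2/3}$ and $\lambda=\mu\e^{-1/3}$, the condition $\bar\rho_\e\av\phi=1$ becomes
$$\frac{\e^{2/3}}{\bar\rho_\e}+\int_0^\infty\exp\Big(-\mu\tau+i\kappa\,\frac{m_1(\e^{1/3}\tau)}{\e^{2/3}}-\kappa^2\,\frac{m_2(\e^{1/3}\tau)}{2\e^{1/3}}\Big)d\tau=0 .$$
By dominated convergence the left side tends, locally uniformly in $\Re\mu>0$, to $\beta^{-1}\cD((\mu+\kappa^2)/\beta)$, where $\beta=\sqrt{\kappa c/2}$. This limit vanishes at $\mu=\beta\mu_0-\kappa^2$, which has positive real part if $\kappa$ is small. Hurwitz's theorem concludes the proof.
\end{proof}

\subsection{An upper bound on the growth}

The rate $\e^{-1/3}$ cannot be exceeded. We need this in the following nonlinear form.

\begin{proposition}\label{prop.rob}
Assume \eqref{as.1}--\eqref{as.4} and $\mathrm B(M,2,T)$. Let $\tilde n$ solve \eqref{eq.n}--\eqref{eq.rho} with the same initial data as $n_\e$, and with $R$ replaced by $R+S(t,z)$. Suppose that $S$ has bounded derivatives in $z$ and that $|S|+|\nabla_\theta S|\le\eta$. There is $C$, depending only on $M$ and the data, such that for small $\e$ and $\eta\le e^{-2C\e^{-1/3}}$,
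$$|\tilde n/n_\e-1|\le\eta\,e^{C\e^{-1/3}}\qquad\text{on }[0,T].$$
\end{proposition}

\begin{proof}
Let $f=\tilde n/n_\e-1$ and $q=\int\tilde n\,d\theta-\rho_\e=\rho_\e\av f$. Both vanish at $t=0$, and
\begin{gather*}
\cL f=\e^{-1}(S-\psi q)(1+f),\\
\Big(\e\p_t-\e^2\Delta_x+\int\psi\tilde n\,d\theta-\av F\Big)q=\rho_\e\big(\av{Ff}-\av F\av f\big)+\int S\tilde n\,d\theta .
\end{gather*}
By the Feynman-Kac formula, $f$ and its derivatives in $z$ are bounded at fixed $\e$. Put
$$y^2=\e^{-2/3}f^2+|\nabla_\theta f|^2,\qquad Y(t)=\eta/\e+\sup_{t'\le t}\|y(t')\| ,$$
and consider the times for which $Y\le1/2$. By Lemma \ref{lem.basic}, $|\av{Ff}-\av F\av f|\le C\e\|\nabla_\theta f\|$, and the zero order coefficient in the equation for $q$ has a positive lower bound. Hence $|q|\le C\e Y$. It follows that $|\cL f|\le CY$ and $|\cL\nabla_\theta f|\le C|\nabla f|+CY$. Therefore
$$\cL y^2\le C\e^{-1/3}Y^2+CY|\nabla f|-2\e^{1/3}|\nabla f|^2\le C\e^{-1/3}Y^2 .$$
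The maximum principle and Gronwall's lemma give $Y(t)\le2\eta\,\e^{-1}e^{C\e^{-1/3}t}$. After enlarging $C$, the condition on $\eta$ keeps $Y$ below $1/2$ on $[0,T]$, and the result follows.
\end{proof}

\section{A counterexample for $s>2$}\label{sec.ce}

We now prove Theorem \ref{th.2}. We first write \eqref{HJ} in variables in which the constraint is linear. We then construct a second solution in these variables, return to \eqref{HJ}, and finally show that this solution is a limit of \eqref{eq.n}--\eqref{eq.rho}.

\subsection{A change of variables}\label{sec.leg}

Let $b(t)=(b_1(t),b_2(t),1)$ be a selection gradient, to be chosen below. Put
$$p(t)=\int_0^t(b_1,b_2),\qquad V(t)=\operatorname{diag}(1+4t,1+4t,1+2t),\qquad \bar Z(t,x)=(x_1,x_2,0)+\int_0^tVb .$$
We take
\begin{equation}\label{Rce}
R=b(t)\cdot(\theta-\bar Z(t,x))-\psi(t,x,\theta)\,(\rho-1).
\end{equation}
Whatever $\psi$ is, a direct computation shows that
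\begin{equation}\label{gauss}
\bar u=-\tfrac12V^{-1}(\theta-\bar Z)\cdot(\theta-\bar Z),\qquad \bar n_\e=\det(2\pi\e V)^{-1/2}e^{\bar u/\e}
\end{equation}
solve \eqref{HJ} and \eqref{eq.n}--\eqref{eq.rho} respectively, with density $\rho\equiv1$. This is the first solution, and it is the limit of the data \eqref{data}.

We look for a second solution with $\rho=1+q(t,x)$ and
\begin{equation}\label{leg}
u=\min_{\zeta\in\R^3}\big(G(t,x,\zeta)-\zeta\cdot\theta\big),\qquad G=\zeta\cdot\bar Z+\tfrac12V\zeta\cdot\zeta+W\big(t,x,\zeta+(p(t),t)\big).
\end{equation}
Here $W(t,x,\xi)$, with $\xi=(\xi',\xi_3)\in\R^2\times\R$, is small in $C^2$, so $G$ is uniformly convex in $\zeta$. The minimum is attained at $\zeta=-\nabla_\theta u$, where $\theta=\nabla_\zeta G$, $\p_tu=\p_tG$ and $\nabla_xu=\nabla_xG$. Also $\max_\theta u=G(t,x,0)$. Given a function $\Psi(t,x,\xi)$, define
\begin{equation}\label{psi}
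\psi(t,x,\theta)=\Psi\big(t,x,(p(t),t)-\nabla_\theta u(t,x,\theta)\big).
\end{equation}
The equation for $u$ becomes $\p_tG=|\nabla_xG|^2+|\zeta|^2+b\cdot(\nabla_\zeta G-\bar Z)-\Psi q$. Hence, with $\cT=\p_t-2(\xi'-p(t))\cdot\nabla_x$, problem \eqref{HJ} becomes
\begin{equation}\label{eq.W}
\cT W=|\nabla_xW|^2-\Psi q,\qquad W(t=0)=0,\qquad W(t,x,p(t),t)=0 .
\end{equation}
In this equation $\xi$ is only a parameter. The constraint tests the value $\xi=(p(\tau),\tau)$ at the single time $t=\tau$.

\subsection{Scales}

Fix $\sigma\in(1,2)$ and $\alpha$ with $1<\alpha<s-\sigma$. For large integers $j$ let
$$h_j=j^{-\alpha},\qquad t_j=8\sum_{i\ge j}h_i,\qquad J_j=[t_{j+1},t_j],\qquad J_j[a,a']=[t_{j+1}+ah_j,\ t_{j+1}+a'h_j].$$
Thus $J_j=J_j[0,8]$, and $J_{j-1}$ comes after $J_j$ in time. With $\mu_0$ from Lemma \ref{lem.zero}, define
$$\ell_j=(5/4)^j,\quad \delta_j=e^{-\ell_j},\quad a_j=\ell_j^{1-s/2},\quad \kappa_j=\frac1{a_j}\Big(\frac{\ell_j}{h_j\Re\mu_0}\Big)^2,\quad \lambda_j=\mu_0\sqrt{\kappa_ja_j}.$$
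Then $\delta_{j+1}=\delta_j^{5/4}$ and $h_j\Re\lambda_j=\ell_j$. Since $s>2$, we have $\kappa_j^{1/s}=o(\ell_j)$.

For a sequence of functions we write $f_j\lesssim\delta_j^\beta$ if, for all $k\ge0$, the derivatives of order $k$ in all variables are bounded by $C^kk!^s\delta_j^{\beta-o(1)}$. Here $C$ does not depend on $j$, and $o(1)\to0$ as $j\to\infty$, uniformly in $k$. For functions of $(t,x,\xi)$, the bounds on derivatives that involve $t$ are only required for $\xi$ in bounded sets. Exponents add under products and are unchanged by differentiation. We shall use the inequality
\begin{equation}\label{power}
X^k\le k!^\beta\exp(\beta X^{1/\beta})\qquad(X,\beta>0).
\end{equation}
It shows that functions whose derivatives of order $k$ are bounded by $(C\kappa_j)^k$ are $\lesssim1$.

A \emph{profile} is a function $\chi((t-t_{j+1})/h_j)$ with $\chi\in\G^\sigma_0$ independent of $j$. By \eqref{power} with $\beta=s-\sigma$, its derivatives are bounded by $C^kk!^se^{o(j)}$. Let $c_1=\min(1,\Re\mu_0/30)$. Let $\chi_j$ be a profile with values in $[0,1]$, equal to $1$ on $J_j[2,4]$ and supported in $J_j[1,4+c_1]$. Write $[j]=1$ for odd $j$ and $[j]=2$ for even $j$. We define $b$ by
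$$b_{[j]}=a_j\chi_j,\qquad b_{[j+1]}=0\qquad\text{on }J_j .$$
Since $a_j$ decays exponentially in $j$, the function $b$ is of Gevrey class $s$ up to $t=0$.

\begin{proposition}\label{prop.W}
If $T_0=t_{j_0}$ with $j_0$ large, there are $C^\infty$ functions $W,\Psi,q$ that solve \eqref{eq.W} on $[0,T_0]$ and satisfy, on $J_j$,
$$W\lesssim\delta_j^{0.85},\qquad q\lesssim\delta_j^{0.85},\qquad \Psi-1\lesssim\delta_j^{0.05},\qquad q\not\equiv0 .$$
Moreover $q=0$ and $\Psi=1$ on $J_j[0,1]\cup J_j[7,8]$, and on each $J_j$ the three functions belong to $\G^\sigma_0$ as functions of $(x,\xi)$.
\end{proposition}

We use the following classical facts \cite{Ko1,Ko2}. Gevrey classes are preserved by products, composition, inversion of diffeomorphisms and flows of ordinary differential equations with parameters, and the resulting constants depend only on those of the data (and, for inversion, on a bound for the inverse Jacobian). Consider then $\cT W=|\nabla_xW|^2+f$ on a time interval of length at most $1$, with data given at one time. If $f$ and the data are small in $C^2$ and bounded in $\G^s_0$ or $\G^\sigma_0$, the method of characteristics gives a solution bounded in the same class. The difference of two such solutions solves a linear transport equation, so that
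\begin{equation}\label{fact}
\text{\emph{if the data and the sources differ by $\lesssim\delta_j^\beta$, then so do the solutions.}}
\end{equation}
One of the two solutions may be $0$. The same holds for $\xi=(p(\tau),\tau)$ with data at $t=\tau$, the solution being viewed as a function of $(t,x,\tau)$.

\subsection{Proof of Proposition \ref{prop.W}}

On $J_j$, the function $q$ consists of a growing wave of frequency $\kappa_j$, followed by a pulse of height $\delta_j$ that does not depend on $x$. The wave is larger than the pulse, so a small change of $\Psi$ during the wave compensates the effect of the pulse on the constraint. During the pulse, a small change of $\Psi$ can produce any change of $W$ much smaller than $\delta_j$. We use this to start the next wave and to erase the previous one.

We shall integrate along the characteristics of $\cT$ for $\xi=(p(\tau),\tau)$. The one that reaches $x$ at time $\tau$ is $t\mapsto x+X(t,\tau)$, where
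$$X(t,\tau)=2\int_t^\tau\big(p(\tau)-p(t')\big)dt',\qquad \p_\tau X=2(\tau-t)\,p'(\tau).$$
In Steps 1 and 2 we omit the index $j$ from $h,\ell,\delta,a,\kappa,\lambda$.

\medskip\noindent
\textbf{Step 1 (The wave).} Let $t^*=t_{j+1}+4h$ and $E(t)=\delta^{0.9}e^{\lambda(t-t^*)}$. Let $\tilde\chi$ be a profile with values in $[0,1]$, equal to $0$ before $J_j[2,3]$ and to $1$ after it. Define
$$e_j(\tau)=-\chi_j(\tau)\int_0^\infty\big((1-\tilde\chi)E\big)(\tau-t')\,e^{i\kappa at'^2}dt' .$$
On the support of $1-\tilde\chi$ we have $|E|\le\delta^{1.9}$, with exponential decay at $-\infty$. Hence $e_j\lesssim\delta^{1.9}$. Since $\cD(\mu_0)=0$, we may replace $-(1-\tilde\chi)$ by $\tilde\chi$ in this formula. So $e_j$ is supported in $J_j[2,4+c_1]$.

We look for $Q$ on $[t_{j+1},t_{j-1}]$ such that $M_0=e_j$, where
$$M_l(\tau)=\int_{t_{j+1}}^\tau(\tau-t)^l\,Q(t)\,e^{i\kappa X_{[j]}(t,\tau)}dt .$$
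This is equivalent to the Volterra equation
\begin{equation}\label{volt}
Q=e_j'-2i\kappa\,b_{[j]}M_1,
\end{equation}
which has a unique solution. For $t,\tau\in J_j[2,4]$ we have $X_{[j]}=a(\tau-t)^2$. Therefore $Q=\tilde\chi E$ for $t\le t^*$. After $t^*+c_1h$, both $e_j$ and $b_{[j]}$ vanish until $t_{j-1}$, and so does $Q$. This is why we alternate between two directions of space.

On $[t^*,t^*+c_1h]$, \eqref{volt} gives
$$|Q(\tau)|\le\delta^{0.9-o(1)}+2\kappa a\int_{t^*}^\tau(\tau-t)|Q(t)|\,dt .$$
Since $\sqrt{2\kappa a}\,c_1h\le\ell/20$, we deduce that $|Q|\le\delta^{0.9-o(1)}\cosh(\ell/20)$. Thus $Q$ and all the $M_l$ are bounded by a number $B=\delta^{0.85-o(1)}$.

To estimate derivatives we use $M_l'=lM_{l-1}+2i\kappa b_{[j]}M_{l+1}$ for $l\ge1$. Let $C_0$ be such that $|b^{(n)}|\le C_0^{n+1}n!^s$ and $|e_j^{(n)}|\le BC_0^nn!^s$. Fix $k\ge1$ and put $P=C_2(\kappa+k^s)$, with $C_2$ large compared with $C_0$. Then $|M_l^{(n)}|\le BP^n$ whenever $l+n\le k+1$. Indeed this holds for $l=0$ and for $n=0$. Since $\binom n\nu\nu!^s\le k^{s\nu}$, induction on $n$ gives
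$$|M_l^{(n+1)}|\le BP^n\Big(l+2\kappa C_0\sum_{\nu\ge0}(C_0k^s/P)^\nu\Big)\le BP^{n+1}.$$
So $|M_1^{(k)}|\le BC_2^k(\kappa+k^s)^k$. By \eqref{power} and \eqref{volt}, $Q\lesssim\delta^{0.85}$. For fixed $j$, the same induction with $\sigma$ in place of $s$ shows that $Q$ is of Gevrey class $\sigma$.

\medskip\noindent
\textbf{Step 2 (The pulse).} Let $\pi_j$ be a profile supported in $J_j[5,7]$, with $h\pi_j'=1$ on $J_j[5.5,6.5]$. We define
$$q(t,x)=\Re\big(Q(t)e^{i\kappa x_{[j]}}\big)+\delta h\,\pi_j'(t)\qquad\text{on }J_j .$$
On $J_j[3,4]$ we have $q=|E|\cos\vartheta$, where $\vartheta(t,x)=(t-t^*)\Im\lambda+\kappa x_{[j]}$. If $\tau\in J_j[5,7]$, the derivative of $\vartheta$ along $t\mapsto(t,x+X(t,\tau))$ is
$$\Omega(t)=\Im\lambda-2\kappa\big(p_{[j]}(t_j)-p_{[j]}(t)\big),$$
which depends neither on $x$ nor on $\tau$. Let $\beta\ge0$ be a nonzero profile supported in $J_j[3.95,4]$. On its support $\Omega\le|\lambda|-2\kappa a(t^*-t)$, so $\int\beta\Omega\le C\ell-C^{-1}\ell^2\le-1$. Put
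$$\phi_j(t,x)=\frac{\beta'\sin\vartheta+2\beta\,\Omega\cos\vartheta}{|E|\int\beta\Omega}.$$
Since $|E|\ge\delta^{0.95}$ on the support of $\beta$, we have $\phi_j\lesssim\delta^{-0.95}$. Along the same curves,
$$\phi_j\,q\int\beta\Omega=\frac d{dt}(\beta\sin\vartheta\cos\vartheta)+\beta\Omega,\qquad\text{so}\qquad\int(\phi_jq)(t,x+X(t,\tau))\,dt=1 .$$
Now define
$$\Psi_1(t,x,\xi_3)=1-\delta h\,\pi_j(\xi_3)\,\phi_j(t,x)\qquad\text{for }t\in J_j .$$
Then $\Psi_1-1\lesssim\delta^{0.05}$. The integral of the pulse up to time $\tau$ is $\delta h\pi_j(\tau)$, and it is cancelled exactly by the term containing $\phi_j$. We obtain, for all $\tau\in[t_{j+1},t_{j-1}]$,
\begin{equation}\label{lin}
\int_{J_j\cap[0,\tau]}(\Psi_1q)\big(t,x+X(t,\tau),\tau\big)\,dt=\Re\big(e_j(\tau)e^{i\kappa_jx_{[j]}}\big)\lesssim\delta_j^{1.9}.
\end{equation}

\medskip\noindent
\textbf{Step 3 (Exact solutions on two consecutive intervals).} Let $I_j=J_{j+1}\cup J_j=[t_{j+2},t_j]$, and consider on $I_j$ the equation
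\begin{equation}\label{eq.W1}
\cT W=|\nabla_xW|^2-\Psi_1q .
\end{equation}
For $\tau\in I_j$, let $w(t,x,\tau)$ be its solution for $\xi=(p(\tau),\tau)$ that vanishes at $t=\tau$. By \eqref{fact}, $w\lesssim\delta_j^{0.85}$. Put $g_j(x,\tau)=w(t_{j+2},x,\tau)$. Integration along the characteristics of $\cT$ gives
$$g_j\big(x+X(t_{j+2},\tau),\tau\big)=\int_{t_{j+2}}^\tau\big(\Psi_1q-|\nabla_xw|^2\big)\big(t,x+X(t,\tau),\tau\big)\,dt .$$
Using \eqref{lin} for $j+1$ and $j$, we find $g_j\lesssim\delta_j^{1.7}$. Also $g_j=0$ for $\tau$ near $t_{j+2}$, and we extend it by $0$ to smaller $\tau$.

Let $\varphi_j$ be a profile equal to $1$ before $J_j[7,8]$ and to $0$ after it. For all $\xi\in\R^3$, let $W_j$ solve \eqref{eq.W1} on $I_j$ with
$$W_j(t_{j+2},x,\xi)=\varphi_j(\xi_3)\,g_j(x,\xi_3).$$
If $\xi=(p(\tau),\tau)$ and $t_{j+2}\le\tau\le t_j-h_j$, then $W_j=w$. Hence
\begin{equation}\label{constr}
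W_j(t,x,p(t),t)=0\qquad\text{for }t_{j+2}\le t\le t_j-h_j .
\end{equation}
By \eqref{fact}, $W_j\lesssim\delta_j^{0.85}$ on $I_j$, and $W_j\lesssim\delta_{j+1}^{0.85}=\delta_j^{1.0625}$ on $J_{j+1}$. Moreover $W_{j-1}(t_{j+1})\lesssim\delta_{j-1}^{1.7}=\delta_j^{1.36}$. On $J_j$, the functions $W_j$ and $W_{j-1}$ solve the same equation. So \eqref{fact} gives
$$H_j:=W_{j-1}-W_j\lesssim\delta_j^{1.06}\qquad\text{on }J_j .$$

\medskip\noindent
\textbf{Step 4 (Gluing).} Let $\varsigma_j$ be a profile equal to $0$ before $J_j[5.5,6.5]$ and to $1$ after it. On $J_j$ we define
$$W=W_j+\varsigma_jH_j,\qquad \Psi=\Psi_1-\delta_j^{-1}\big(\varsigma_j'H_j+\varsigma_j(1-\varsigma_j)|\nabla_xH_j|^2\big).$$
From \eqref{eq.W1} we compute
$$\cT W-|\nabla_xW|^2=-\Psi_1q+\varsigma_j'H_j+\varsigma_j(1-\varsigma_j)|\nabla_xH_j|^2=-\Psi q,$$
because $q=\delta_j$ on $J_j[5.5,6.5]$. The constraint in \eqref{eq.W} follows from \eqref{constr}, since it is linear. Near $t_j$ we have $W=W_{j-1}$ on both sides, so $W$ is smooth for $t>0$. The stated bounds hold, since $\Psi-\Psi_1\lesssim\delta_j^{0.06}$. They imply that $W$, $q$ and $\Psi-1$ vanish to infinite order at $t=0$. For fixed $j$, every step preserves the class $\G^\sigma_0$. \qed

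\subsection{Proof of Theorem \ref{th.2}}

\textbf{Step 1 (Two solutions).} Take $j_0$ large and define $u$, $\psi$ and $R$ by \eqref{leg}, \eqref{psi} and \eqref{Rce}. By the Gevrey inverse function theorem, $u-\bar u$ and $\psi$ belong to $\G^s_0$ on $[0,T_0]$, and to $\G^\sigma_0$ on each $[t_j,T_0]$. We may assume $\psi\ge1/2$, $|q|\le 1/2$ and $|q\nabla\psi|\le1/2$. Assumptions \eqref{as.2}--\eqref{as.3} hold, with $r=b\cdot(\theta-\bar Z)+\psi$ and $\rho^0=1$. By Section \ref{sec.leg}, $(\bar u,1)$ and $(u,1+q)$ are two smooth $\G^s$ solutions. This proves (i). It remains to show that the second one is a limit of \eqref{eq.n}--\eqref{eq.rho}.

\medskip\noindent
\textbf{Step 2 (Approximation by $\G^\sigma$ solutions).} For $j>j_0$ let $\rho^j=1$ for $t\le t_j$ and $\rho^j=1+q$ for $t\ge t_j$. We construct a corresponding $u^j$.

On $[0,t_j]$, solve $\cT\tilde W=|\nabla_x\tilde W|^2$ backward from $\tilde W(t_j)=(1-\varphi_j(\xi_3))W(t_j)$. These data vanish for $\xi=(p(\tau),\tau)$ with $\tau\le t_j$. This is clear if $\tau\le t_j-h_j$. If $\tau\in J_j[7,8]$, it holds because $W$ vanishes for this $\xi$ at time $\tau$, and $q=0$ on $[\tau,t_j]$. So $\tilde W$ satisfies the constraint, and \eqref{leg} defines from $\tilde W$ a solution $u^j$ with density $1$ on $[0,t_j]$. By \eqref{fact}, $\tilde W\lesssim\delta_j^{0.85}$. Hence $u^j(0)$ is bounded in $\G^s_2$ and tends to $u^0$ uniformly, with its derivatives. Since $\tilde W=0$ for $\xi_3\le t_j-h_j$, we have $u^j(0)=u^0$ where $\dd\le t_j-h_j$.

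On $[t_j,T_0]$, continue $u^j$ as the classical solution of $\p_tu^j=|\nabla u^j|^2+R(t,z,1+q)$. As $T_0$ is small, the method of characteristics shows that it exists, belongs to $\G^\sigma_2$ and is uniformly strictly concave in $\theta$. We check the constraint. At time $t_j$, the functions $u^j$ and $u$ coincide, with their gradients, on the set $\{\p_{\theta_3}u\le0\}$, which corresponds to $\xi_3\ge t_j$. Along the characteristics of $u$,
$$\frac d{dt}\p_{\theta_3}u=1-q\,\p_{\theta_3}\psi>0 .$$
So a characteristic that ends at a maximum point $(t,x,Z(t,x))$, with $t\ge t_j$, lies in that set at time $t_j$. It is then also a characteristic of $u^j$. Hence $u^j$ and $\nabla u^j$ vanish at $(t,x,Z)$, and $\max_\theta u^j=0$ by concavity.

Thus $(u^j,\rho^j)$ is a $\G^\sigma$ solution of \eqref{HJ} on $[0,T_0]$, with initial value $u^j(0)$. Since $\|u^j-u\|$ does not increase after $t_j$, it converges uniformly to $(u,1+q)$ as $j\to\infty$.

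\medskip\noindent
\textbf{Step 3 (The limit $\e\to0$ for fixed $j$).} Let $n^j_\e$ solve \eqref{eq.n}--\eqref{eq.rho}, \eqref{Rce} with the data \eqref{data} built from $u^j(0)$, and let $\rho^j_\e$ be its density. We prove that
\begin{equation}\label{convj}
(\e\ln n^j_\e,\rho^j_\e)\longrightarrow(u^j,\rho^j)\qquad\text{uniformly on }[0,T_0].
\end{equation}
Theorem \ref{th.1} does not apply directly, because $\psi$ is only in $\G^s_0$ near $t=0$. So we first show that the values of $\psi$ near $t=0$ have almost no effect. Constants may depend on $j$ in this step.

We have $u^j(0)\le-\dd^2/3$, and $u^j(0)=u^0$ for small $\dd$. Hence, for some $c>0$ and small $\e$,
$$|n^j_\e(0)-\bar n_\e(0)|\le e^{-c/\e}e^{-\dd^2/4\e},$$
with $\bar n_\e$ as in \eqref{gauss}. Let $\nu$ solve the linear equation obtained by putting $\rho=1$ in \eqref{Rce}, with the same data as $n^j_\e$. For this linear equation, the solution with data $e^{-\dd^2/4\e}$ is a Gaussian whose integral in $\theta$ is at most $Ce^{Ct/\e}$. So $|\int\nu\,d\theta-1|\le Ce^{(Ct-c)/\e}$. By comparison, $|\ln(n^j_\e/\nu)|\le C\e^{-1}\int_0^t\|\rho^j_\e-1\|$. As long as this last quantity is at most $1$,
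$$\|\rho^j_\e(t)-1\|\le Ce^{(Ct-c)/\e}+\frac C\e\int_0^t\|\rho^j_\e-1\| .$$
By Gronwall's lemma there is $i>j$ such that $|\rho^j_\e-1|\le e^{-c/2\e}$ on $[0,t_i]$ for small $\e$.

Let $\psi^\#=1$ for $t\le t_i$ and $\psi^\#=\psi$ for $t\ge t_i$. This function is smooth, since $\psi=1$ near $t_i$, and it belongs to $\G^\sigma_0$. Let $R^\#$ be given by \eqref{Rce} with $\psi^\#$. The pair $(u^j,\rho^j)$ is also a $\G^\sigma$ solution for $R^\#$. By Theorem \ref{th.1}(ii), it is the limit of the solutions $n^\#_\e$ for $R^\#$ with the same data as $n^j_\e$. By Step 5 of Section \ref{sec.asymp}, these satisfy $\mathrm B(M,2,T_0)$ for some $M$. Now $n^j_\e$ solves the equation with growth rate $R^\#+S$, where
$$S=(\psi^\#-\psi)(\rho^j_\e-1),\qquad |S|+|\nabla_\theta S|\le Ce^{-c/2\e}.$$
Proposition \ref{prop.rob} shows that $n^j_\e/n^\#_\e\to1$ uniformly, and \eqref{convj} follows.

\medskip\noindent
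\textbf{Step 4 (Conclusion).} By Steps 2 and 3, if $j(\e)\to\infty$ slowly enough, the solutions $n_\e=n^{j(\e)}_\e$ satisfy $(u_\e,\rho_\e)\to(u,1+q)$ uniformly. Their data satisfy \eqref{as.4}. Indeed $\rho^0_\e=1$, $u^0_\e\to u^0$ uniformly, and the bound in $\G^s_2$ is uniform in $j$ and $\e$ by Lemmas \ref{lem.av} and \ref{lem.comb}(a). Alternating between this family and $\bar n_\e$ gives a family that does not converge. \qed

\appendix

\section{Proof of Theorem \ref{th.ex}}\label{ap.A}

Constants depend on $\e$ here. For a bounded continuous $\rho\ge0$, and with $z_\tau=z+\sqrt{2\e}\,\mathsf B_\tau$, put
$$n[\rho](t,z)=\E\exp\frac1\e\Big(u^0_\e(z_t)+\int_0^t(r-\psi\rho)(t-\tau,z_\tau)\,d\tau\Big),\qquad\Phi(\rho)=\int n[\rho]\,d\theta .$$
We have $u^0_\e\le C-c_0\dd^2/2$ and $r\le C(1+\dd)$, and $\dd$ is Lipschitz. Hence $0<n[\rho]\le n[0]\le C_Ae^{-A\dd}$ for every $A$. By the Feynman-Kac formula, $n[\rho]$ is the only bounded solution of the linear equation. Moreover
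$$\|\Phi(\rho_1)(t)-\Phi(\rho_2)(t)\|\le C\int_0^t\|\rho_1-\rho_2\| .$$
So $\Phi$ has a unique fixed point, the limit of the iterates $\Phi^l(0)$.

The gradients of $u^0_\e$ and $r$ are $O(1+\dd)$ and their higher derivatives are bounded. Differentiating the formula, we get $\|D^k\Phi(\rho)(t)\|\le C_k+C\int_0^t\|D^k\rho\|$, where $C_k$ depends only on the derivatives of $\rho$ of lower order. By induction on $k$, all derivatives of the iterates are bounded, and so are those of $\rho_\e$. The derivatives of $n_\e$ decay exponentially in $\dd$, and \eqref{eq.mass} then bounds $\p_tD^k\rho_\e$.

For the last assertion, multiply $u_\e(t_0)$ and $F$ by $\chi(z/l)$, where $\chi$ is a cutoff equal to $1$ near $0$. For large $l$, the derivatives of order $k\ge2$ of these products are bounded independently of $l$. For $k=2$ the bound is $C(1+\|D^2u_\e(t_0)\|+\sup_t\|D^2F\|)$. By the Hopf-Cole transform, the corresponding solution $u^l$ of \eqref{eq.u} is smooth in $z$ with bounded derivatives. The maximum principle gives a Riccati inequality for $\|D^2u^l\|$, hence a bound on $[t_0,t_0+h]$. For each $k\ge3$ it then gives a linear inequality for $\|D^ku^l\|$ on the same interval. Finally $u^l\to u_\e$ pointwise as $l\to\infty$, by dominated convergence in the Feynman-Kac formula, and the bounds pass to the limit. \qed

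\section{Proof of Lemma \ref{lem.comb}}\label{ap.B}

If $i_1+\dots+i_p=k-l$, then $k!/l!\ge\prod_\nu(l+i_\nu)!/l!$. Therefore
\begin{equation}\label{gam}
\frac{l!}{k!}\prod_\nu(i_\nu+1)!\le\prod_\nu\gamma_{l,i_\nu},\qquad\gamma_{l,i}:=\frac{l!\,(i+1)!}{(l+i)!}\le1 .
\end{equation}

(a) Let $y(X)=\sum_{k=2}^N\Theta_kX^k/k!^s$. By \eqref{Sk} and \eqref{gam}, for $k\le N$ both $S_k[f]/k!^s$ and $S_k[v]/k!^s$ are at most the coefficient of $X^k$ in $\sum_{l\ge2}A^l(X+y(X))^l$. By the analytic implicit function theorem, the equation
$$\bar y=M\sum_{l\ge2}A^l(X+\bar y)^l$$
has an analytic solution $\bar y(X)=O(X^2)$ near $0$. By induction on $k$, its coefficient of order $k$ bounds $\Theta_k/k!^s$ and $MS_k[f]/k!^s$. This proves (a).

(b) Let $g_l(X)=B\Lambda_1\sum_{i\ge1}\gamma_{l,i}X^i$, and let $c_{l,n}$ be the coefficient of $X^n$ in $\sum_{p=1}^lg_l^p$. By \eqref{Sk} and \eqref{gam},
$$S_k[f]\le|f|_k+Bw_k\sum_{l=2}^{k-1}c_{l,k-l},$$
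and we must show that this sum tends to $0$. For each $i$, $\gamma_{l,i}$ decreases to $0$ as $l\to\infty$, and
$$\gamma_{2,i}=\frac2{i+2},\qquad\gamma_{3,i}=\frac6{(i+2)(i+3)} .$$
So $c_{2,n}=O(n^{-1}\ln n)$, and $\sum_nc_{l,n}<\infty$ for $l\ge3$. Thus each term with fixed $l$ tends to $0$ as $k\to\infty$. Choose $l_0\ge3$ with $g_{l_0}(1)\le1/2$. For $l\ge l_0$, $c_{l,n}$ is at most the coefficient of $X^n$ in $(1-g_{l_0})^{-1}$, which is summable in $n$. For fixed $n$, $c_{k-n,n}\to0$ as $k\to\infty$. By dominated convergence, the sum over $l\ge l_0$ tends to $0$ as well. \qed

\begin{thebibliography}{99}
\small
\bibitem{ABR} M. Alfaro, H. Berestycki, G. Raoul, The effect of climate shift on a species submitted to dispersion, evolution, growth, and nonlocal competition, SIAM J. Math. Anal. 49 (2017).
\bibitem{ACR} M. Alfaro, J. Coville, G. Raoul, Travelling waves in a nonlocal reaction-diffusion equation as a model for a population structured by a space variable and a phenotypic trait, Comm. Partial Differential Equations 38 (2013).
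\bibitem{BMP} G. Barles, S. Mirrahimi, B. Perthame, Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result, Methods Appl. Anal. 16 (2009).
\bibitem{Bo} J. Boman, An example of non-uniqueness for a generalized Radon transform, J. Anal. Math. 61 (1993).
\bibitem{BM} E. Bouin, S. Mirrahimi, A Hamilton-Jacobi approach for a model of population structured by space and trait, Commun. Math. Sci. 13 (2015).
\bibitem{CHMT} V. Calvez, C. Henderson, S. Mirrahimi, O. Turanova, with an appendix by T. Dumont, Non-local competition slows down front acceleration during dispersal evolution, arXiv:1810.07634.
\bibitem{CL} V. Calvez, K.-Y. Lam, Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation, Calc. Var. Partial Differential Equations 59 (2020).
\bibitem{CJ} N. Champagnat, P.-E. Jabin, The evolutionary limit for models of populations interacting competitively via several resources, J. Differential Equations 251 (2011).
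\bibitem{CM} N. Champagnat, S. M\'el\'eard, Invasion and adaptive evolution for individual-based spatially structured populations, J. Math. Biol. 55 (2007).
\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler, B. Perthame, The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach, Theor. Popul. Biol. 67 (2005).
\bibitem{DGV} H. Dietert, D. G\'erard-Varet, Well-posedness of the Prandtl equations without any structural assumption, Ann. PDE 5 (2019).
\bibitem{GVD} D. G\'erard-Varet, E. Dormy, On the ill-posedness of the Prandtl equation, J. Amer. Math. Soc. 23 (2010).
\bibitem{HS} B. Helffer, J. Sj\"ostrand, On the correlation for Kac-like models in the convex case, J. Stat. Phys. 74 (1994).
\bibitem{Ho} L. H\"ormander, Non-uniqueness for the Cauchy problem, in Lecture Notes in Math. 459, Springer, 1975.
\bibitem{JS} P.-E. Jabin, R. S. Schram, Selection-mutation dynamics with spatial dependence, arXiv:1601.04553.
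\bibitem{Ko1} H. Komatsu, The implicit function theorem for ultradifferentiable mappings, Proc. Japan Acad. Ser. A 55 (1979).
\bibitem{Ko2} H. Komatsu, Ultradifferentiability of solutions of ordinary differential equations, Proc. Japan Acad. Ser. A 56 (1980).
\bibitem{LLP} K.-Y. Lam, Y. Lou, B. Perthame, A Hamilton-Jacobi approach to evolution of dispersal, Comm. Partial Differential Equations 48 (2023).
\bibitem{LDD} O. Leimar, M. Doebeli, U. Dieckmann, Evolution of phenotypic clusters through competition and local adaptation along an environmental gradient, Evolution 62 (2008).
\bibitem{LMP} A. Lorz, S. Mirrahimi, B. Perthame, Dirac mass dynamics in multidimensional nonlocal parabolic equations, Comm. Partial Differential Equations 36 (2011).
\bibitem{Mi} S. Mirrahimi, Adaptation and migration of a population between patches, arXiv:1204.0801.
\bibitem{MP} S. Mirrahimi, B. Perthame, Asymptotic analysis of a selection model with space, J. Math. Pures Appl. 104 (2015).
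\bibitem{MR} S. Mirrahimi, J.-M. Roquejoffre, A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach, J. Differential Equations 260 (2016).
\bibitem{PB} B. Perthame, G. Barles, Dirac concentrations in Lotka-Volterra parabolic PDEs, Indiana Univ. Math. J. 57 (2008).
\bibitem{PS} B. Perthame, P. E. Souganidis, Rare mutations limit of a steady state dispersion trait model, arXiv:1505.03420.
\bibitem{PBM} J. Polechov\'a, N. Barton, G. Marion, Species' range: adaptation in space and time, Am. Nat. 174 (2009).
\end{thebibliography}

\end{document}
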